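\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newcommand{\Rees}{\mathcal R}

\begin{document}

\title{On the conductor of an ideal and a theorem of Valla}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 13A30; Secondary 05E40.}
\keywords{Rees algebra, conductor, ideal of linear type}

\begin{abstract}
For an ideal $I$ of a Noetherian ring and an element $f$ which is regular modulo every power of $I$, Gasanova, Herzog, Jonsson Kling and Moradi proved that the conductor of $(I,f)$ contains the conductor of $I$ and a power of $f$. We derive this generalization of Valla's theorem from one division by a linear polynomial, and obtain a sharp bound for the exponent. Short self-contained proofs of their formulas for the conductors of bounded Veronese ideals and edge ideals are also given. Finally, their question on the reverse inclusion is answered in the negative.
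\end{abstract}

\maketitle

\section*{Introduction}

Let $R$ be a Noetherian ring, and fix generators $f_1,\ldots,f_m$ of an ideal $I$. The Rees algebra $\Rees(I)=\bigoplus_{j\ge0}I^jt^j$ is the image of the $R$-algebra map
\[
\varphi\colon T=R[y_1,\ldots,y_m]\longrightarrow R[t],\qquad y_i\mapsto f_it.
\]
Write $J$ for the kernel of $\varphi$, and $L$ for the ideal generated by the \emph{linear relations}, that is, by the forms in $J$ of degree one in the $y_i$. One says that $I$ is of \emph{linear type} when $J=L$. To measure the failure of this property, Gasanova, Herzog, Jonsson Kling and Moradi~\cite{GHJM} introduced the \emph{conductor}
\[
C(I)=L:_RJ=\{r\in R: rJ\subseteq L\}.
\]
It does not depend on the chosen generators, because $J/L$ is the kernel of the natural map from the symmetric algebra of $I$ onto $\Rees(I)$.

Suppose that $f\in R$ satisfies $I^j:f=I^j$ for all $j$. Valla~\cite{Valla} showed that $(I,f)$ is then of linear type whenever $I$ is, see also~\cite{HSV}. The main theorem of \cite{GHJM}, Theorem~2.3 there, extends this to every ideal $I$: one has $(C(I),f^k)\subseteq C((I,f))$ for some $k>0$. Its proof, the only one we know of, places the symmetric and Rees algebras of the two ideals in a commutative diagram and applies the snake lemma. A cokernel is then shown to vanish by induction, and the power of $f$ is found with the downgrading map of~\cite{HSV}. The effect of one more generator on the relations has also been studied through Koszul homology, see \cite[Section~2]{AP}.

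In this note we show that the factor theorem is enough. A relation of $(I,f)$ gives a polynomial in $R[t,y]$ which vanishes at $y=ft$. We divide it by $y-ft$ and look at one leading coefficient of the quotient. The proof needs no exact sequence, no induction and no auxiliary lemma. The description of the relations which it produces, equality~\eqref{relations} below, is equivalent to the vanishing of the cokernel in~\cite{GHJM}, and the idea of trading $fy_i$ for $f_iy$ to find the power of $f$ is also taken from that paper. Our contribution is the shorter route. Division by a linear polynomial is itself an old device in the study of the kernel of $R[X]\to R[a/b]$, a subject for which we refer to~\cite{HHJ}.

The note is arranged as follows. Section~1 contains the entire proof of the main theorem, see Theorem~\ref{main}. The monomial version \cite[Theorem~2.1]{GHJM}, which originally had a separate proof, follows as Corollary~\ref{monomial}.

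Section~2 is independent of Section~1. There we recover the conductors of bounded Veronese ideals and of edge ideals, in Theorem~\ref{veronese} and Theorem~\ref{graph}, from one lemma common to both cases. The known descriptions of $J$ for these ideals, which are quoted in~\cite{GHJM}, are proved along the way.

In Section~3 the two parts are combined to give a negative answer to \cite[Question~4.4]{GHJM}.

\section{Relations of $\Rees((I,f))$ and the theorem of Valla}

For $f\in R$ we present the Rees algebra of $(I,f)$ by sending $y_i\mapsto f_it$ and a new variable $y\mapsto ft$. Let $L'\subseteq J'\subseteq T[y]$ be the ideals which correspond to $L$ and $J$, and set
\[
N=(f_1y-fy_1,\ldots,f_my-fy_m)\subseteq T[y].
\]
Both $L$ and $N$ are generated by linear relations, so both lie in $L'$.

\begin{Theorem}\label{main}
Suppose that the ideal $I$ and the element $f$ of the Noetherian ring $R$ satisfy $I^j:f=I^j$ for all $j\ge0$. Then
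\[
(C(I),f^k)\subseteq C((I,f))
\]
for some $k>0$. Any $k$ such that $J$ is generated in degrees at most $k+1$ will do.
\end{Theorem}

\begin{proof}
Extend $\varphi$ to $T[y]\to R[t,y]$ by $y\mapsto y$. This map has kernel $J[y]$ and image $\Rees(I)[y]$. Let $F\in J'$. Then $\varphi(F)$ vanishes at $y=ft$, and hence
\[
\varphi(F)=(y-ft)\,q\qquad\text{with } q\in R[t,y].
\]
The generators of $N$ are mapped to the elements $(y-ft)f_i$, so that $\varphi(N)=(y-ft)\,I\,\Rees(I)[y]$. Changing $F$ by an element of $N$, we may therefore delete from $q$ all terms $bt^jy^l$ with $b\in I^{j+1}$. Suppose some term $bt^jy^l$ is left, and choose it with $j$ maximal. Then $-fb$ is the coefficient of $t^{j+1}y^l$ in $\varphi(F)\in\Rees(I)[y]$. This gives $b\in I^{j+1}:f=I^{j+1}$, a contradiction. Thus $q=0$, that is, $F\in J[y]$. We have shown that
\begin{equation}\label{relations}
J'=J[y]+N.
\end{equation}
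Since $L$ and $N$ lie in $L'$, it follows that
\begin{equation}\label{colon}
C((I,f))=L':_RJ\supseteq L:_RJ=C(I).
\end{equation}

Now write a form $F\in J$ of degree $d+1$ as $F=\sum_iG_iy_i$, with forms $G_i\in T$ of degree $d$. As $fy_i\equiv f_iy$ modulo $N$, we get
\[
f^dF=\sum_iG_i(fy_1,\ldots,fy_m)\,y_i\equiv y^d\sum_iG_i(f_1,\ldots,f_m)\,y_i\pmod N.
\]
The last sum is a linear relation, because $F(f_1,\ldots,f_m)=0$. Hence $f^dF\in L'$. Since $T$ is Noetherian, $J$ is generated in degrees at most $k+1$ for some $k>0$, and then $f^k\in L':_RJ=C((I,f))$.
\end{proof}

Valla's theorem is the case $C(I)=R$.

\begin{Remark}
The bound for the exponent is sharp for each $k>0$. Let $K$ be a field, $R=K[x,z]/(x^{k+1})$, $I=(x)$ and $f=z$. Then $J=(x^ky_1,x^{k-1}y_1^2,\ldots,y_1^{k+1})$ and $L'=(x^ky_1,\,xy-zy_1)$. The map $T[y]\to K[x]/(x^k)$ with $z\mapsto x$ and $y,y_1\mapsto1$ kills $L'$ but not $z^{k-1}y_1^{k+1}$. So $f^{k-1}\notin C((I,f))$.
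\end{Remark}

For monomial ideals, \eqref{relations} gives an upper bound for the conductor as well.

\begin{Corollary}[{\cite[Theorem~2.1]{GHJM}}]\label{monomial}
Let $R=K[x_1,\ldots,x_n]$, and suppose that the monomial $u$ is a non-zerodivisor modulo the monomial ideal $I$. Then, for some $k>0$,
\[
(C(I),u^k)\subseteq C((I,u))\subseteq(C(I),u).
\]
\end{Corollary}

\begin{proof}
Take the $f_i$ to be the minimal monomial generators of $I$. By assumption they lie in the polynomial ring $S$ on the variables not dividing $u$. Hence $I^j:u=I^j$ for all $j$, and Theorem~\ref{main} gives the first inclusion.

Comparing linear forms in \eqref{relations}, we see that $L'=L[y]+N$. So if $r\in C((I,u))$, then setting $y=0$ yields $rJ\subseteq L+uT$. The ring $T$ is free over $T_0=S[y_1,\ldots,y_m]$ on the monomials $w$ in the variables dividing $u$. Moreover, $J=\bigoplus_wJ_0w$ and $L=\bigoplus_wL_0w$, where $J_0=J\cap T_0$ and $L_0=L\cap T_0$. Write $r=\sum_wr_ww$ with $r_w\in S$. For $u\nmid w$, taking coefficients of $w$ gives $r_wJ_0\subseteq L_0$, that is, $r_w\in C(I)$. Thus $r\in(C(I),u)$.
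\end{proof}

\section{The conductor of two classes of monomial ideals}

In this section $I$ is a monomial ideal of $R=K[x_1,\ldots,x_n]$. By a \emph{generator} we mean a minimal monomial generator $a$ of $I$, and we denote its variable by $y_a$. The exponent of $x_i$ in a monomial $w$ is written $\deg_iw$.

Since $\varphi$ sends monomials to monomials, $J$ is spanned over $K$ by the differences $M-M'$ of monomials with the same image, and $L$ is generated by those of the form $vy_a-wy_b$. These binomials are homogeneous for the $\mathbb Z^n$-grading with $\deg y_a=\deg a$, so $C(I)$ is a monomial ideal. We will also use the following standard observation, compare \cite[Section~2]{Kumar}.

\begin{itemize}
\item[$(*)$] Let $H\subseteq J$ be an ideal. Suppose that any two monomials of positive $y$-degree with the same image are congruent modulo $H$ to two monomials with a common factor $y_a$. Then $H=J$.
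\end{itemize}
Indeed, one cancels $y_a$ and uses induction on the $y$-degree.

Both conductors will be read off from the next lemma. Part~(a) is the usual computation with Sylvester forms, compare \cite[Section~2]{Ramirez}. Part~(b) takes the place of the chains of substitutions used in~\cite{GHJM}.

\begin{Lemma}\label{tool}
Let $z\in R$ be a monomial.
\begin{enumerate}
\item[(a)] Let $gx_i$ and $gx_j$ be generators, and let $P,Q\in T$ satisfy $x_iP-x_jQ\in L$. If $zg\in I$, then $z(y_{gx_i}P-y_{gx_j}Q)\in L$.
\item[(b)] Let $M\ne M'$ be monomials in the $y$-variables. If $z(M-M')\in L$, then there are generators $a\neq b$ with $y_a\mid M$ and $b\mid za$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Write $zg=we$ with $e$ a generator. Modulo $L$ we have $zy_{gx_i}\equiv wx_iy_e$ and $zy_{gx_j}\equiv wx_jy_e$. So the given element is congruent to $wy_e(x_iP-x_jQ)\in L$.

(b) The monomial $zM$ must be divisible by a term $vy_a$ of some non-zero binomial $vy_a-wy_b\in L$. Then $a\ne b$, and $wb=va$ divides $za$.
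\end{proof}

\subsection{Bounded Veronese ideals}

Let $I=I_{n,d,c}$ be the ideal generated by the monomials of degree $d$ whose exponents are all at most $c$. An \emph{exchange relation} is a binomial
\[
E=y_{gx_i}y_{hx_j}-y_{gx_j}y_{hx_i}\in J,
\]
where $g$ and $h$ are monomials and all four subscripts are generators. It is non-zero exactly when $i\ne j$ and $g\ne h$.

The following fact is known, see \cite{HH,HHV}. We prove it by an interchange argument in the manner of Ryser~\cite{Ryser}. In the squarefree case a similar comparison of exponents appears in \cite[Lemma~4.2]{Ramirez}.

\begin{Lemma}\label{exchange}
The ideal $J$ is generated by $L$ and the exchange relations.
\end{Lemma}

\begin{proof}
We verify $(*)$ for $M=a_0y_{a_1}\cdots y_{a_s}$ and $M'=b_0y_{b_1}\cdots y_{b_s}$, where $a_0,b_0\in R$ are monomials and $a_0a_1\cdots a_s=b_0b_1\cdots b_s$. If $a_1\ne b_1$, choose $i$ and $j$ with $\deg_ia_1>\deg_ib_1$ and $\deg_ja_1<\deg_jb_1$. Then $a_1x_j/x_i$ and $b_1x_i/x_j$ are generators.

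Put $\delta=\deg_i-\deg_j$. Since $\delta(a_1)>\delta(b_1)$, there is an $l\ne1$ with $\delta(a_l)<\delta(b_l)$. Hence $\delta(a_l)<0$ or $\delta(b_l)>0$. Interchanging $M$ with $M'$ and $i$ with $j$ if necessary, we assume the former. Then $a_lx_i/x_j$ is a monomial, and it is a generator if $l>0$. Replace $a_1$ and $a_l$ by $a_1x_j/x_i$ and $a_lx_i/x_j$. This changes $M$ by a multiple of a linear relation if $l=0$, and of an exchange relation if $l>0$. It also raises the degree of $\gcd(a_1,b_1)$, so after finitely many steps $a_1=b_1$.
\end{proof}

\begin{Theorem}[{\cite[Theorem~3.4]{GHJM}}]\label{veronese}
Assume $1\le c\le d\le(n-1)c$. For $(d,c)\in\{(1,1),(n-1,1)\}$ the ideal $I_{n,d,c}$ is of linear type. In all other cases $C(I_{n,d,c})=I_{n,p+1,1}$, with $p=\lfloor(d-2)/c\rfloor$.
\end{Theorem}

\begin{proof}
Consider an exchange relation $E$ with $i\neq j$. If $(d,c)=(1,1)$, then $g=h=1$. If $(d,c)=(n-1,1)$, then $g=h=x_1\cdots x_n/(x_ix_j)$. In both cases $E=0$, and $J=L$ by Lemma~\ref{exchange}. In the remaining cases $d\ge2$, and we write $d-2=cp+r$ with $0\le r<c$.

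Let $z$ be a product of $p+1$ distinct variables, and let $E\ne0$. The monomials $g\ne h$ have degree $d-1\le\deg z^c$, so $z^c$ fails to divide one of them, say $g$. Then $gx_v$ is a generator for some $x_v\mid z$, and so $zg\in I$. Since $x_iy_{hx_j}-x_jy_{hx_i}\in L$, Lemma~\ref{tool}(a) gives $zE\in L$. By Lemma~\ref{exchange}, $z\in C(I)$.

It remains to show that a monomial $z$ in at most $p$ variables, say in $x_1,\ldots,x_p$, is not in $C(I)$. Following~\cite{GHJM}, we test $z$ on a relation in which these variables have the largest allowed exponent. Put $w=(x_1\cdots x_p)^cx_{p+1}^r$, $(i,j)=(n-1,n)$, and
\[
(g,h)=\begin{cases}(wx_{n-3},\,wx_{n-2})&\text{if }c=1,\\ (wx_{n-1},\,wx_n)&\text{if }c\ge2.\end{cases}
\]
If $c=1$, then $r=0$ and $p=d-2\le n-4$. If $c\ge2$, then $cp+r+2\le(n-1)c$ shows that $p\le n-2$, and that $r+2\le c$ when $p=n-2$. So these data define an exchange relation $E\ne0$. If $zE\in L$, then Lemma~\ref{tool}(b) provides generators $a\ne b$ with $w\mid a$ and $b\mid za$. Now $\deg_vb\le c=\deg_va$ for $v\le p$, while $\deg_vb\le\deg_v(za)=\deg_va$ for $v>p$. Thus $b\mid a$, a contradiction.
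\end{proof}

\subsection{Edge ideals}

Let $G$ be a graph on $\{1,\ldots,n\}$, possibly with loops but without multiple edges. We identify an edge $\{i,j\}$ with the generator $x_ix_j$ of the edge ideal $I=I(G)$. An even closed walk $\Gamma$, with vertices $j_0,j_1,\ldots,j_{2q}=j_0$ and edges $e_k=x_{j_{k-1}}x_{j_k}$, where $q\geq1$, gives the relation
\[
h_\Gamma=h_\Gamma^+-h_\Gamma^-=y_{e_1}y_{e_3}\cdots y_{e_{2q-1}}-y_{e_2}y_{e_4}\cdots y_{e_{2q}}\in J.
\]
The walk is \emph{primitive} if $h_{\Gamma'}=h_\Gamma$ for every even closed walk $\Gamma'$ with $h_{\Gamma'}^+\mid h_\Gamma^+$ and $h_{\Gamma'}^-\mid h_\Gamma^-$. We write $\boldsymbol\Gamma$ for the set of primitive walks with $h_\Gamma\ne0$, and $N_\Gamma\subset R$ for the ideal generated by all $x_i$ such that $i$ is adjacent to a vertex of $\Gamma$.

For simple graphs the next lemma goes back to Villarreal~\cite{Villarreal}. For graphs with loops, see the discussion in \cite[Section~3.2]{GHJM}.

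\begin{Lemma}\label{walks}
The ideal $J$ is generated by $L$ and the $h_\Gamma$ with $\Gamma\in\boldsymbol\Gamma$.
\end{Lemma}

\begin{proof}
We verify $(*)$ for $M=u\prod_{e\in A}y_e$ and $M'=v\prod_{e\in B}y_e$. Here $A$ and $B$ are non-empty multisets of edges, which we may assume to be disjoint, and $u\prod_{e\in A}e=v\prod_{e\in B}e$. Call a walk \emph{alternating} if its edges are drawn in turn from $A$ and $B$, starting with either, and no edge is used more often than its multiplicity.

If there is an alternating even closed walk, take a shortest one $\Gamma$ and let it start with an edge of $A$. Then $\Gamma\in\boldsymbol\Gamma$, and replacing the factor $h_\Gamma^+$ of $M$ by $h_\Gamma^-$ creates a common $y$-variable with $M'$.

Otherwise take a longest alternating walk, with vertices $j_0,\ldots,j_l$ and edges $e_1,\ldots,e_l$. By symmetry let $e_1\in B$. We count its edges at $j_0$, a loop counting twice. Each passage through $j_0$ contributes one to $A$ and one to $B$, and the start contributes one to $B$. If the walk ends at $j_0$, then $l$ is odd, so the end also contributes one to $B$. Since the walk cannot be prolonged backwards, it uses up all edges of $A$ at $j_0$. Comparing exponents of $x_{j_0}$, we find that $x_{j_0}\mid u$, and that $x_{j_0}^2\mid u$ if $j_l=j_0$.

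If $l\ge2$, we apply to $M$ the linear relation $x_{j_0}y_{e_2}-x_{j_2}y_{e_1}$. If $l=1$, then the count at both ends gives $e_1\mid u$, and we apply $e_1y_e-ey_{e_1}$ with any $e\in A$. In either case $M$ acquires the factor $y_{e_1}$ of $M'$.
\end{proof}

\begin{Theorem}[{\cite[Theorem~3.9]{GHJM}}]\label{graph}
With an empty intersection understood as $R$, one has
\[
C(I(G))=I(G)+\bigcap_{\Gamma\in\boldsymbol\Gamma}N_\Gamma.
\]
\end{Theorem}

\begin{proof}
All ideals in the formula are monomial. By Lemma~\ref{walks} it suffices to show, for a monomial $z$ and $\Gamma\in\boldsymbol\Gamma$, that $zh_\Gamma\in L$ if and only if $z\in I$ or $z\in N_\Gamma$.

If $z\in I$ or $z\in N_\Gamma$, then $zx_j\in I$ for some vertex $j$ of $\Gamma$. Moving the starting point of $\Gamma$ affects only the sign of $h_\Gamma$, so let $j=j_0$. Write $h_\Gamma^+=y_{e_1}P$ and $h_\Gamma^-=y_{e_{2q}}Q$. The linear relations $x_{j_{k-2}}y_{e_k}-x_{j_k}y_{e_{k-1}}$ for $k=3,5,\ldots,2q-1$ show that $x_{j_1}P-x_{j_{2q-1}}Q\in L$. Hence $zh_\Gamma\in L$, by Lemma~\ref{tool}(a) with $g=x_{j_0}$.

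Conversely, if $zh_\Gamma\in L$, then Lemma~\ref{tool}(b) provides an edge $a$ of $\Gamma$ and an edge $b\ne a$ of $G$ such that $b/\gcd(a,b)$ divides $z$. This quotient is either $b\in I$ or a variable in $N_\Gamma$.
\end{proof}

\section{A question on the reverse inclusion}

In \cite[Question~4.4]{GHJM} it is asked whether the inclusion $C((I,f))\subseteq(C(I),f)$ of Corollary~\ref{monomial} persists under the assumptions of Theorem~\ref{main}. It already fails for an edge ideal and a linear form.

\begin{Example}
Let $G$ be the disjoint union of the $4$-cycles $1,2,3,4$ and $5,6,7,8$. In $K[x_1,\ldots,x_8]$ take
\[
I=I(G)=(x_1,x_3)(x_2,x_4)+(x_5,x_7)(x_6,x_8),\qquad f=x_1+x_2+x_5.
\]
A monomial of degrees $\alpha_1,\ldots,\alpha_4$ in the four displayed pairs of variables lies in $I^j$ if and only if $\min(\alpha_1,\alpha_2)+\min(\alpha_3,\alpha_4)\ge j$. Hence $I^j=\bigcap_{\mathfrak p}\mathfrak p^j$, where $\mathfrak p$ runs over the four primes generated by one of the first two pairs together with one of the last two. For $j>0$ each $\mathfrak p^j$ is $\mathfrak p$-primary, and $f\notin\mathfrak p$. So $I^j:f=I^j$ for all $j$.

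For an even closed walk $\Gamma$ in a $4$-cycle, the exponent vectors of $h_\Gamma^+$ and $h_\Gamma^-$ differ by a multiple of $(1,-1,1,-1)$. Up to sign, the $h_\Gamma$ with $\Gamma\in\boldsymbol\Gamma$ are therefore just the quadrics $h_1$ and $h_2$ of the two cycles. By Theorem~\ref{graph},
\[
C(I)=I+(x_1,\ldots,x_4)\cap(x_5,\ldots,x_8).
\]
This ideal is generated in degree two, so $x_5\notin(C(I),f)$.

On the other hand, $J=L+(h_1,h_2)$ by Lemma~\ref{walks}, so Theorem~\ref{main} applies with $k=1$ and gives $fh_1\in L'$. By the proof of Theorem~\ref{graph}, the elements $x_1h_1$, $x_2h_1$ and $x_5h_2$ lie in $L$. Hence also
\[
x_5h_1=fh_1-x_1h_1-x_2h_1\in L'.
\]
Thus $x_5J\subseteq L'$, and $x_5\in C((I,f))$ by \eqref{colon}.
\end{Example}

\end{document}
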